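\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hat\beta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{Attainable sojourn time distributions in a single server queue with service rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least power with which a rate-controlled $GI/GI/1$ queue can produce a prescribed sojourn time distribution, in the regime where the power is close to the minimum needed for stability. If the sojourn time divided by $d$ is to have law $F$, the least excess power over all nonanticipating controls is asymptotic to an explicit constant times $I(F)/d^2$, where $I$ is the Fisher information. The bound is attained by threshold rules that see only the queue length, and only at Poisson inspection times. The inspection rate has a sharp critical value of order $(\log d/d)^2$. We obtain the exact constants under constraints on the mean and on a percentile. If only $L$ service rates may be used, the least excess power at mean sojourn time $d$ is asymptotic to an explicit constant times the $(L-1)$-fold iterated logarithm of $d$, divided by $d^2$. The optimal sojourn time is then a shifted exponential.
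\end{abstract}

\noindent\textbf{AMS subject classifications.} 60K25, 90B22, 93E20.

\section{Introduction}\label{sec:intro}

We consider a $GI/GI/1$ queue with service in order of arrival. Units are chosen so that the interarrival time $A$ and the service requirement $B$ have mean $1$. Both are positive and have a finite exponential moment, and $\sigma^2=\operatorname{Var}A+\operatorname{Var}B>0$. Working at rate $v\ge0$ takes power $J(v)$, where $J$ is convex, twice continuously differentiable near $1$, and $\kappa=J''(1)>0$. By Jensen's inequality a stable system uses on average at least $J(1)$. What it uses beyond that is its \emph{excess power}.

Adan and D'Auria \cite{AD} computed the sojourn time distribution in the exponential case, for a server that chooses between two rates by comparing the queue length with a threshold at Poisson inspection times. The difficulty is that a sojourn time depends on later arrivals. They point out the use of such results in design, where rates and inspections must be chosen to balance cost against performance. We address the design problem itself: which sojourn time distributions can be produced with a given power by any control, and how many rates and inspections does this take?

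We solve this problem to first order as the scale $d$ of the sojourn time grows and the excess power tends to zero. Put $e_0=\kappa\sigma^4/8$.
\begin{itemize}
\item The least excess power with which the sojourn time divided by $d$ can be given the law $F$, with density $f$, is asymptotic to
\[
\frac{e_0\,I(F)}{d^2},\qquad I(F)=\int_{\mathbb R}\frac{f'^2}{f}.
\]
\item Let the rate be adaptable only at Poisson inspections of intensity $\gamma=\gamma_d$, and let
\begin{equation}\label{eq:r}
r=\lim_{d\to\infty}\frac{\sigma\log d}{d\sqrt{2\gamma_d}}\in[0,\infty].
\end{equation}
If $F$ has no mass below $r$, queue length thresholds still attain $e_0I(F)/d^2$. Otherwise every control loses a power of $d$.
\item With $L\ge2$ rates and $r<1$, the least excess power at mean sojourn time $d$ is asymptotic to $e_0C_L(r)\,\ell_{L-1}/d^2$. Here $C_L(r)$ is explicit, $\ell_0=d$ and $\ell_{i+1}=\log\ell_i$.
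\end{itemize}

Optimal rate control under holding costs is classical; see \cite{GH} for the exponential queue and \cite{AHS} for a related Brownian model. Berry and Gallager \cite{BG} proved that mean delay $d$ requires excess power of order at least $d^{-2}$. Neely \cite{Neely} extended this square-root law to several users and matched it up to logarithms. Sukumaran \cite{Suk} obtained order bounds for monotone policies and related them to the shape of the queue length distribution. For control of the arrival rate, Kim and Randhawa \cite{KR} used a diffusion analysis and showed that two prices attain the optimal order up to a logarithm. Qu and Varma \cite{QV} proved for a Markovian queue that the square-root order is attained by fully dynamic rules, and that two arrival rates necessarily lose a logarithm. Thus, for the mean under continuous observation, the orders of magnitude with two rates and with unrestricted rates are known in related models. To our knowledge the characterization of the whole sojourn time distribution, the critical inspection rate and the law for $L$ rates are new.

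Several ingredients come from elsewhere. Lifshits and Setterqvist \cite{LS} observed that the energy of a Markovian pursuit of Brownian motion is a Fisher information. Our variational problems are of the kind solved by Huber \cite{Huber}. The exponential test functions with residual times are those of Braverman, Dai and Miyazawa \cite{BDM}, and the comparison of sojourn time with workload is a form of Reiman's snapshot principle \cite{Reiman}. A diffusion limit would not be enough for our results, because they depend on idle probabilities of order $d^{-2}$, which such a limit does not see.

Section \ref{sec:cont} proves the lower bound, for continuous inspection and hence for all controls. Section \ref{sec:insp} treats inspection times and contains the main theorem. Section \ref{sec:L} treats finitely many rates and returns to the model of \cite{AD}. Technical proofs are in Appendix \ref{sec:app}.

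\section{Model with continuous inspection}\label{sec:cont}

Customer $i\ge1$ arrives at time $T_i$ with requirement $B_i$, where $T_1=0$ and $T_{i+1}=T_i+A_i$. The sequences $(A_i)$ and $(B_i)$ are i.i.d.\ and independent of each other. A \emph{policy} is a locally integrable rate $\mu(t)\ge0$ that is a measurable function of $t$, of an independent random seed, and of the pairs $(A_i,B_i)$ with $T_i\le t$. So it may use the whole past, the requirements of all customers present, and even the time of the next arrival.

Let $W(t)$ be the workload, $N(t)$ the number of customers and $R(t)$ the time to the next arrival, all right-continuous. Let $S_i$ be the sojourn time of customer $i$. Work is done at rate $v=\mu\,1\{W>0\}$. All policies are required to be \emph{stable}, meaning $\E W(t)=o(t)$. We set
\[
\eps=\limsup_{t\to\infty}\frac1t\,\E\int_0^tJ(v(u))\,du-J(1),\qquad
\Eb g(S)=\limsup_{t\to\infty}\frac1t\,\E\sum_{T_i\le t}g(S_i).
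\]
A family of policies indexed by $d$ \emph{realizes} a probability law $F$ on $[0,\infty)$ if $\Eb g(S/d)\to\int g\,dF$ as $d\to\infty$, for every bounded continuous $g$. For ergodic policies this is weak convergence of the stationary sojourn time divided by $d$.

To have linear averages without assuming ergodicity, let $\LIM$ be the limit as $t\to\infty$ along an ultrafilter, and put
\[
\av{Y}=\LIM\frac1t\,\E\int_0^tY(u)\,du,\qquad
\av{Y_i}_a=\LIM\frac1t\,\E\sum_{T_i\le t}Y_i .
\]
For an event $E$ we write $\av{Y;E}=\av{Y1_E}$ and $\av{E}=\av{1_E}$. The ultrafilter is arbitrary and may depend on $d$, so every bound below also holds for the $\limsup$. The positive constants $c,C$ do not depend on $d$ or on the ultrafilter. A quantity is \emph{negligible} if it is $O(d^{-n})$ for every $n$. We use freely the renewal bound $\sup_t\E e^{cR(t)}<\infty$.

We work with the scaled quantities
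\[
\alpha=\frac{\sigma^2}2,\qquad x=\frac{W-R}d,\qquad y=\frac Nd,\qquad
\beta=d(1-v),\qquad \hb=d(1-\mu),\qquad \cC=d^2\eps .
\]
Thus $e_0=\kappa\alpha^2/2$. We have $\beta=\hb$ when the server is busy and $\beta=d$ when it is idle. Between arrivals $x$ has derivative $\beta/d^2$, and at $T_i$ it jumps by $(B_i-A_i)/d$. Stability gives $\av v=1$, so $\av\beta=0$ and $\av{|\beta|}\le2d$.

The convex function
\[
D(\beta)=d^2\big[J(1-\beta/d)-J(1)+J'(1)\beta/d\big]
\]
satisfies $\av{D(\beta)}\le\cC$, with equality for a suitable ultrafilter. Moreover
\begin{equation}\label{eq:D}
D(\beta)=(\kappa/2+o(1))\beta^2\ \text{ uniformly for }|\beta|\le\sqrt d,\qquad
D(\beta)\ge c\min(\beta^2,d|\beta|).
\end{equation}
The second bound gives
\begin{equation}\label{eq:flux}
\av{|\beta|;|\beta|\ge u}\le C\cC/u\quad(0<u\le d),\qquad \av{W=0}\le C\cC/d^2 .
\end{equation}

Our tool is rate conservation. If $\Phi(t)$ is absolutely continuous between its jumps and $\E|\Phi(t)|=o(t)$, then the average of its derivative and the average sum of its jumps per unit time add up to zero. In the jump at $T_i$ the pair $(A_i,B_i)$ can be integrated out, since it is independent of $T_i$ and of everything before $T_i$. The next two lemmas are obtained in this way; their proofs are in Appendix \ref{sec:app}.

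\begin{lemma}\label{lem:bal}
For every policy and every $h\in C^2(\mathbb R)$ with $\|h\|=\sup(|h|+|h'|+|h''|)<\infty$,
\[
|\av{\alpha h'(x)+\beta h(x)}|\le C\|h\|(\log d)^2/d,
\]
where $C$ depends only on the laws of $A$ and $B$.
\end{lemma}

\begin{lemma}\label{lem:snap}
Let $g$ be bounded, Lipschitz and constant on a half-line $[z,\infty)$. If $\eps\to0$ as $d\to\infty$, then $\av{g(S_i/d)}_a-\av{g(x)}\to0$.
\end{lemma}

Every sequence $d\to\infty$ has a subsequence along which $\av{h(x)}\to\int h\,d\nu$ for all continuous $h$ of compact support. Here $\nu$ is a measure of mass at most $1$, and it lives on $[0,\infty)$ because $x\ge-R/d$. We call $\nu$ a \emph{limit law}. If its mass is $1$, the convergence extends to all bounded continuous $h$. By Lemma \ref{lem:snap}, a family with $\eps\to0$ realizes $F$ if and only if $F$ is its only limit law, whatever the ultrafilters.

If a finite measure $\nu$ has a density $f$ that is absolutely continuous on the whole line, put $I(\nu)=\int f'^2/f$. Otherwise put $I(\nu)=\infty$. When finite, $I(\nu)=4\int\psi'^2$ with $\psi=\sqrt f\in H^1(\mathbb R)$. By \cite[Chapter 4, Theorem 4.2]{Huber}, $I(\nu)$ is the supremum of $(\int h'd\nu)^2/\int h^2d\nu$ over smooth $h$ of compact support. Equivalently,
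\begin{equation}\label{eq:huber}
I(\nu)=\sup_{h\in C_c^\infty(\mathbb R)}\int(2h'-h^2)\,d\nu .
\end{equation}

\begin{proposition}\label{prop:low}
Along any sequence of policies with limit law $\nu$ we have $\liminf\cC\ge e_0I(\nu)$. Any family that realizes $F$ has $\liminf\cC\ge e_0I(F)$.
\end{proposition}

\begin{proof}
Uniformly in $\beta$ and in bounded $u$,
\[
D(\beta)\ge u\beta-u^2/(2\kappa)-o(1).
\]
Indeed, the second part of \eqref{eq:D} gives $D(\beta)\ge|u\beta|$ when $|\beta|$ exceeds a large constant, and the first part covers the remaining $\beta$. Take $u=-\kappa\alpha h(x)$ with $h\in C_c^\infty(\mathbb R)$. Lemma \ref{lem:bal} gives
\[
\cC\ge-\kappa\alpha\av{\beta h(x)}-e_0\av{h(x)^2}-o(1)=e_0\av{2h'(x)-h(x)^2}-o(1),
\]
and \eqref{eq:huber} gives the first claim. For the second, only subsequences with bounded $\cC$ matter. Along these $\eps\to0$, so the limit law is $F$.
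\end{proof}

\section{Model with inspection times}\label{sec:insp}

Now let inspections form an independent Poisson process of rate $\gamma=\gamma_d$. A \emph{$\gamma$-policy} may also use the past inspection times, but it can change $\mu$ only at an inspection. The value $\gamma=\infty$ stands for the model of Section \ref{sec:cont}. We assume that the limit $r$ in \eqref{eq:r} exists, and we put $\Gamma=\gamma d^2$, so that
\[
\Gamma/(\log d)^2\to\alpha/r^2 .
\]
A policy with $\gamma=\infty$ can use its seed to simulate inspections of rate $1$, for which $r$ is still $0$. So in constructions we may take $\gamma<\infty$.

For $0<|\theta|\le(\log d)^2$ and large $d$, put $s=\theta/d$ and define $\eta$ by $\E e^{-sB}\,\E e^{\eta A}=1$. Expanding the logarithms gives $\eta=s-\alpha_\theta s^2$, where $\alpha_\theta\to\alpha$ uniformly in $\theta$. The process
\[
M=M_\theta=\exp(-sW+\eta R)
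\]
has jumps of conditional mean zero at arrivals, and between arrivals
\begin{equation}\label{eq:M}
d^2M'=(\alpha_\theta\theta^2-\theta\beta)M .
\end{equation}

The next lemma says that an economical policy must keep a reserve of $rd$ units of work. With less, the system empties too often during long gaps between inspections.

\begin{lemma}\label{lem:res}
For $\gamma$-policies with $\cC\le d^{o(1)}$ and for every fixed $z<r$, we have $\av{x\le z}=O(1/\log d)$. For $z<0$ this quantity is negligible.
\end{lemma}

\begin{proof}
The case $z<0$ follows from $x\ge-R/d$. Otherwise fix $z<z_1<z_2<r$ and put $\theta=(\log d)/z_2$. There is $\delta>0$ such that $\alpha_\theta\theta^2-\Gamma\ge2\delta\theta^2$ for large $d$.

Let $E=\{\hb\le\delta\theta\}$ and $\Phi=d^2M1_E$. Its jumps at arrivals have mean zero, and an inspection lowers it by at most $d^2M1_E$. By \eqref{eq:M} its derivative is at least
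\[
(\alpha_\theta-\delta)\theta^2M1_E-\theta dM1\{W=0\}.
\]
Since $M\le e^{\eta R}$, the mean of $\Phi(t)$ is bounded. Rate conservation gives
\[
\delta\theta^2\av{M;E}\le\theta d\av{M;W=0}.
\]
The event $R>(\log d)^2$ contributes negligibly to all of these averages. Off this event, $M\le2$ when $W=0$, and $M\ge e^{-\theta z_1}/2$ when $x\le z_1$. Using \eqref{eq:flux} we get
\[
\av{E,\ x\le z_1}\le d^{z_1/z_2-1+o(1)}\le d^{-2\zeta}
\]
for some $\zeta\in(0,1)$. Splitting at $|\beta|=d^\zeta$ and using \eqref{eq:flux} again shows that $\av{|\beta|;E,\ x\le z_1}\to0$.

Finally take a smooth $h$ with $1\{x\le z\}\le h(x)\le1\{x\le z_1\}$. Outside $E$ we have $\beta\ge\hb>\delta\theta$. By Lemma \ref{lem:bal},
\[
\delta\theta\av{E^c,\ x\le z}\le\av{\beta h(x)}+o(1)=O(1).\qedhere
\]
\end{proof}

We turn to the construction of good policies. A \emph{threshold policy} is given by a function $b=b_d$ on $[0,\infty)$. At time $0$ and at each inspection it reads the queue length and sets $\hb=b(y)$, that is, $\mu=1-b(N/d)/d$. We require that, for some fixed $K,k>0$,
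\begin{equation}\label{eq:H}
-K\le b\le K\log d,\qquad b(y)=-\alpha k\quad\text{for }y>K .
\end{equation}
Such a policy has finitely many rates and thresholds. The proof of the following lemma is deferred to Appendix \ref{sec:app}.

\begin{lemma}\label{lem:thr}
Let $r<\infty$ and assume \eqref{eq:H}. For large $d$ the threshold policy is stable, $\eps\to0$, and the following hold.
\begin{enumerate}
\item[(a)] $\av{b(y)^+}\le\av{b(y)^-}$, and $\av{D(\beta)}\le(\kappa/2+o(1))\av{b(y)^2}+Cd^2\av{W=0}$.
\item[(b)] Every limit law $\nu$ has mass $1$. Along its subsequence it is also the limit law of $y$, and $\av{S_i/d}_a$ tends to its mean.
\item[(c)] $\av{\alpha h'(y)+b(y)h(y)}\to0$ for every $h\in C_c^\infty(0,\infty)$.
\item[(d)] Fix $\delta>0$. Suppose that $\theta\ge1$, $\alpha\theta^2\le(1-\delta)\Gamma$, and $b\ge(1+\delta)\alpha\theta$ on $[0,z]$. Then for $0\le z'\le z$,
\[
d\av{W=0}\le C\theta e^{-\theta z},\qquad \av{b(y);y\le z'}\le C\theta e^{-\theta(z-z')},
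\]
with $C$ independent of $\theta$, $z$ and $z'$.
\end{enumerate}
\end{lemma}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $F$ be a probability law on $[0,\infty)$.
\begin{enumerate}
\item[(i)] Every family of $\gamma$-policies that realizes $F$ has $\liminf d^2\eps\ge e_0I(F)$.
\item[(ii)] If $F([0,r))=0$ and $I(F)<\infty$, then a family of policies that use only queue length thresholds at the inspections realizes $F$ with $d^2\eps\to e_0I(F)$. If $F$ has a finite mean, the family can be chosen so that $\Eb S/d$ tends to that mean.
\item[(iii)] If $F([0,r))>0$, then every family of $\gamma$-policies that realizes $F$ has $\eps\ge d^{-2+\zeta}$ for some $\zeta>0$ and all large $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{prop:low}, since the inspection times can be regarded as part of the seed. If (iii) fails, then $\cC\le d^{o(1)}$ along a subsequence. Its limit law is $F$, and Lemma \ref{lem:res} gives $F([0,r))=0$, a contradiction.

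For (ii), first suppose that $F$ has a density $f=\psi^2$ of the following special form. For some $a>r$, the function $\psi$ vanishes on $(-\infty,a]$ and is smooth and positive on $(a,\infty)$. It is a multiple of $e^{-1/(y-a)}$ on some interval $(a,a+u_0]$ with $u_0\le1$, and a multiple of $e^{-y}$ for large $y$.

Put $b_\infty=\alpha f'/f$ on $(a,\infty)$ and $b_\infty=+\infty$ on $[0,a]$. Then $b_\infty(y)=2\alpha/(y-a)^2$ on $(a,a+u_0]$, and $b_\infty(y)=-2\alpha$ for large $y$. Fix $\theta_0\in(1/a,1/r)$ and use the threshold policy
\[
b=\min(b_\infty,K\log d),
\]
where $K\ge2\alpha\theta_0$ is so large that \eqref{eq:H} holds with $k=2$. For a small fixed $\delta$, all $\theta\in[1,\theta_0\log d]$ satisfy $\alpha\theta^2\le(1-\delta)\Gamma$ when $d$ is large.

Lemma \ref{lem:thr}(d) with $\theta=\theta_0\log d$ and $z=a$ gives $d^2\av{W=0}\to0$. Next let $u_d=(\theta_0\log d)^{-1/2}$ and $u_d\le u\le u_0$. The same lemma with $\theta=u^{-2}$ and $z=a+u$ gives
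\[
\av{b(y);y\le a+u/2}\le Cu^{-2}e^{-1/(2u)} .
\]
On $(a+u/4,a+u/2]$ we have $b\le Cu^{-2}$, and if $u<2u_d$ this bound holds everywhere. Summing over dyadic scales yields, for fixed $u\le u_0$ and large $d$,
\begin{equation}\label{eq:ui}
\av{b(y)^2;y\le a+u/2}\le C\sum_{j\ge0}(2^j/u)^4e^{-2^{j-1}/u}.
\end{equation}
The right side tends to $0$ with $u$.

Let $\nu$ be a limit law. By \eqref{eq:ui} and Lemma \ref{lem:thr}(b), it is a probability measure on $(a,\infty)$. By Lemma \ref{lem:thr}(c), for $h\in C_c^\infty(a,\infty)$,
\[
0=\int(\alpha h'+b_\infty h)\,d\nu=\alpha\int(fh)'\,\frac{d\nu}f .
\]
Hence $d\nu/f$ is a multiple of Lebesgue measure, and $\nu=F$. So the family realizes $F$, and the means converge by Lemma \ref{lem:thr}(b). On any half-line $[a+u/4,\infty)$ the function $b_\infty$ is bounded and continuous, and it equals $b$ for large $d$. Together with \eqref{eq:ui} this gives
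\[
\av{b(y)^2}\to\int b_\infty^2\,dF=\alpha^2I(F).
\]
Lemma \ref{lem:thr}(a) and part (i) now give $\cC\to e_0I(F)$.

For general $F$, the function $\psi=\sqrt f\in H^1(\mathbb R)$ vanishes on $(-\infty,r]$. Shift it slightly to the right, cut it off and mollify it, to get a nonnegative function in $C_c^\infty(a,\infty)$ for some $a>r$. Then add a small multiple of a function of the special form and normalize. This produces functions $\psi_n$ of the special form with $\psi_n\to\psi$ in $H^1$, and also in $L^2(y\,dy)$ if $F$ has a finite mean. Their laws, Fisher informations and means converge to those of $F$. Letting $n=n(d)$ grow slowly enough completes the proof.
\end{proof}

\begin{remark}
The policies constructed are idle for a fraction $o(d^{-2})$ of the time. So if $J$ is nondecreasing, all results remain true when an idle server is charged $J(\mu)$ in place of $J(0)$.
\end{remark}

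\begin{remark}
The limit $d\to\infty$ also describes a system of high volume. Let $d$ customers arrive per second, each needing on average $1/d$ seconds at rate $1$. Then $F$ is the law of the sojourn time in seconds. The critical number of inspections per second is of order $(\log d)^2/d$, which decreases as the volume grows.
\end{remark}

\subsection{First moment and percentiles}

Design criteria now become variational problems for $I$. Let $\eps_{\rm mean}(d)$ be the infimum of $\eps$ over all $\gamma$-policies with $\Eb S\le d$. For $p\in(0,1)$, let $\eps_{{\rm tail},p}(d)$ be the infimum under the constraint $\Eb1\{S>d\}\le p$. Let $-\tau=-2.3381\ldots$ be the largest zero of the Airy function $\Ai$.

\begin{corollary}\label{cor:design}
If $r<1$, then
\[
\eps_{\rm mean}(d)\sim\frac{16\tau^3}{27}\,\frac{e_0}{(1-r)^2d^2},\qquad
\eps_{{\rm tail},p}(d)\sim\frac{4\omega^2k}{1+k}\,\frac{e_0}{(1-r)^2d^2},
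\]
where $k=-\omega\cot\omega$ and $\omega\in(\pi/2,\pi)$ is the unique solution of $\sin^2\omega=p(1+k)$. Every asymptotically optimal family for the mean realizes the law of $r+(1-r)Y$, where $Y$ has density proportional to $\Ai(\tau(2u/3-1))^2$ on $u>0$. If $r>1$, both infima are at least $d^{-2+\zeta}$ for some $\zeta>0$ and all large $d$.
\end{corollary}

\begin{proof}
Take feasible policies with $\cC\le d^{o(1)}$ and a limit law $\nu$. By Lemma \ref{lem:res}, $\nu$ lives on $[r,\infty)$. In the first problem, Lemma \ref{lem:snap} with $g=\min(x^+,n)$ shows that $\nu$ has mass $1$ and mean at most $1$. In the second, it shows that $\nu([0,1])\ge1-p$. Both are impossible if $r>1$, which proves the last claim.

Let $r<1$. By Proposition \ref{prop:low}, $\liminf\cC$ is at least $e_0$ times the minimum of $I$ over such $\nu$. We shall see that a probability law attains this minimum. Contracting that law slightly towards $r$ makes the constraint strict, so Theorem \ref{thm:main}(ii) gives the matching upper bound. An affine change of variable produces the factor $(1-r)^{-2}$ and reduces the minimization to $r=0$.

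Suppose that $\psi_0>0$ solves $-\psi_0''=V\psi_0$ on $(0,\infty)$. For $\psi\in H_0^1(0,\infty)$ with $\int|V|\psi^2<\infty$,
\begin{equation}\label{eq:gs}
\int\psi'^2\ge\int V\psi^2+\int\psi_0^2\,\big((\psi/\psi_0)'\big)^2 .
\end{equation}
For $\psi\in C_c^\infty(0,\infty)$ this is an identity, by integration by parts. The general case follows by approximation and Fatou's lemma.

For the mean take $q=2\tau/3$, $\psi_0(u)=\Ai(qu-\tau)$ and $V(u)=q^2\tau-q^3u$. Then \eqref{eq:gs} gives $I(\nu)/4\ge q^2\tau-q^3=4\tau^3/27$, and equality requires $\psi$ to be proportional to $\psi_0$. The functions $\Ai^2$ and $u\Ai^2$ have primitives $u\Ai^2-\Ai'^2$ and $(u^2\Ai^2-u\Ai'^2+\Ai\Ai')/3$. It follows that the normalized $\psi_0^2$ has mean $2\tau/(3q)=1$, so it attains the bound.

For the percentile take $\psi_0(u)=\sin\omega u$ on $[0,1]$ and $\psi_0(u)=e^{-k(u-1)}\sin\omega$ beyond. This function is $C^1$, with $V=\omega^2$ on $(0,1)$ and $V=-k^2$ beyond. Hence
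\[
I(\nu)/4\ge\omega^2(1-p)-k^2p=\omega^2k/(1+k).
\]
The normalized $\psi_0^2$ has mass $\sin^2\omega/(1+k)=p$ beyond $1$, so it attains the bound.
\end{proof}

The first constant is $7.57\ldots$. The second is about $28.6$ for the $99$th percentile, and it tends to $4\pi^2$ as $p\to0$.

\section{Model with finitely many service rates}\label{sec:L}

The policies of Theorem \ref{thm:main} use more and more rates as $d$ grows. Now fix $L\ge2$. Let $\eps_L(d)$ be the infimum of $\eps$ over all $\gamma$-policies with $\Eb S\le d$ whose rate $\mu$ stays in a deterministic set of $L$ values. The set may depend on $d$, and the rule for switching is arbitrary.

\begin{theorem}\label{thm:L}
Let $r<1$. Then
\[
\eps_L(d)\sim e_0\,C_L(r)\,\frac{\ell_{L-1}}{d^2},\qquad
C_L(r)=\begin{cases}
4, & L=2,\ r\le1/2,\\
1/(r(1-r)), & L=2,\ r\ge1/2,\\
4/(1-r)^2, & L\ge3 .
\end{cases}
\]
This is attained by policies with $L-1$ queue length thresholds. Every asymptotically optimal family realizes the law of $a_L+(1-a_L)Z$, where $Z$ is exponential with mean $1$, $a_2=\max(r,1/2)$, and $a_L=(1+r)/2$ for $L\ge3$.
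\end{theorem}

\begin{proof}
Put $r_1=0$ and $r_i=r$ for $i\ge2$. Then
\begin{equation}\label{eq:CL}
C_L(r)=\min_{r\le a<1}\frac1{(a-r_{L-1})(1-a)},
\end{equation}
and $a_L$ is the only minimizer.

\emph{Upper bound.} Fix $r<z_1<\dots<z_{L-1}=a<1$ and $k>1/(1-a)$, and put $z_0=0$. For small $\delta>0$ and $1\le i\le L-1$ let
\[
\theta_i=\frac{(1+\delta)\ell_i}{z_i-z_{i-1}},\qquad b_i=(1+\delta)\alpha\theta_i .
\]
Take $b=b_1$ on $[0,z_1]$, $b=b_i$ on $(z_{i-1},z_i]$, and $b=-\alpha k$ on $(a,\infty)$. For large $d$ the $b_i$ decrease in $i$. Since $z_1>r$, Lemma \ref{lem:thr}(d) applies to each pair $(\theta_i,z_i)$ if $\delta$ is small.

For $i=1$ it gives $d^2\av{W=0}\to0$. For $2\le i\le L-1$ it gives
\[
b_{i-1}\av{b(y);y\le z_{i-1}}\le C\ell_{i-1}\,\ell_i\,\ell_{i-1}^{-1-\delta}\to0 .
\]
So the first $L-2$ rates contribute $o(1)$ to $\av{b(y)^2}$. By Lemma \ref{lem:thr}(a), the next one contributes at most $b_{L-1}\av{b(y)^+}\le b_{L-1}\alpha k$. The last one contributes $O(1)$. Therefore
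\[
\limsup\frac{\cC}{\ell_{L-1}}\le\frac{e_0(1+\delta)^2k}{a-z_{L-2}} .
\]
By Lemma \ref{lem:thr}(c), any limit law has on $(a,\infty)$ a density proportional to $e^{-ky}$. Its mean is thus at most $a+1/k<1$, and Lemma \ref{lem:thr}(b) gives $\Eb S\le d$ for large $d$. Let $\delta\downarrow0$, $k\downarrow1/(1-a)$ and, if $L\ge3$, $z_{L-2}\downarrow r$. Optimizing over $a$ gives the upper bound by \eqref{eq:CL}.

\emph{Lower bound.} Take any sequence of feasible policies with $\cC=O(\ell_{L-1})$, and pass to a subsequence with a limit law $\nu$. As in Corollary \ref{cor:design}, $\nu$ is a probability measure with mean at most $1$, and the left endpoint $a$ of its support lies in $[r,1]$. Let $b_1\ge\dots\ge b_L$ be the permitted values of $\hb$, and put $b_0=d$. Then $\beta\in\{b_0,\dots,b_L\}$. We first show that all rates but one are spent on keeping the system away from zero. With $\alpha/0=\infty$, we claim that
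\begin{equation}\label{eq:chain}
\liminf\frac{b_i}{\ell_i}\ge\frac{\alpha}{a-r_i},\qquad1\le i\le L-1 .
\end{equation}

We use induction on $i$, so we may assume $b_{i-1}\ge c\ell_{i-1}$. Suppose that \eqref{eq:chain} fails. Then there are $\delta\in(0,1)$ and $\theta_0>0$ with $\theta_0(a-r_i)<1$ such that, along a subsequence,
\[
b_i\le(1-\delta)\alpha\theta,\qquad\theta=\theta_0\ell_i .
\]
Choose $z<r_i$ and $z'>a$ with $\theta_0(z'-z)<1$. Let $H$ be smooth and nonincreasing, with $H(u)=e^{-u}$ for $u\ge0$ and $H(u)=2$ for $u\le-2$. Put $h(x)=H(\theta(x-z))$, so that $\|h\|=O(\theta^2)$. We have
\[
-\alpha\av{h'(x)}\ge\alpha\theta\av{h(x);x\ge z},\qquad
\av{\beta h(x)}\le(1-\delta)\alpha\theta\av{h(x)}+2\av{\beta;\beta\ge b_{i-1}} .
\]
Lemma \ref{lem:bal} and \eqref{eq:flux} then give
\[
\delta\alpha\theta\av{h(x);x\ge z}\le2\alpha\theta\av{x<z}+\frac{C\cC}{\ell_{i-1}}+\frac{C(\log d)^4}d\le\ell_{i-1}^{-1+o(1)} .
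\]
The last step uses $\cC=O(\ell_i)$ and Lemma \ref{lem:res}, by which $\av{x<z}$ is negligible for $i=1$ and is $O(1/\ell_1)$ for $i\ge2$. On the other hand $\nu((z,z'))>0$, so
\[
\av{h(x);x\ge z}\ge ce^{-\theta(z'-z)}=c\,\ell_{i-1}^{-\theta_0(z'-z)} .
\]
This is a contradiction, and \eqref{eq:chain} is proved.

Since $\av\beta=0$, we have $b_L=-\alpha k_d$ with $k_d\ge0$. Fix $0<q<1/(a-r_{L-1})$ and put $b_*=q\alpha\ell_{L-1}$. By \eqref{eq:chain}, for large $d$ either $\beta=b_L$ or $\beta\ge b_*$. By \eqref{eq:flux}, $\av{\beta\ge b_*}\le C\cC/b_*^2\to0$. Hence $\av\beta=0$ gives $\av{\beta;\beta\ge b_*}=(1-o(1))\alpha k_d$. As $D$ is convex and $D(0)=0$,
\begin{equation}\label{eq:cost}
\cC\ge\frac{D(b_*)}{b_*}\av{\beta;\beta\ge b_*}=(1+o(1))\,e_0\,q\,k_d\,\ell_{L-1}.
\end{equation}
In particular $k_d$ is bounded, and we may assume $k_d\to k$.

Since $\beta\ge-\alpha k_d$, Lemma \ref{lem:bal} gives $\int(kh-h')\,d\nu\ge0$ for all nonnegative $h\in C_c^\infty(\mathbb R)$. So the distribution $k\nu+\nu'$ is a nonnegative measure on $[a,\infty)$, and $\nu$ is the convolution of this measure with $e^{-ku}1\{u>0\}$. As $\nu$ has mass $1$, it follows that $k>0$ and that $\nu$ is the law of $Y+Z/k$, where $Y\ge a$ is independent of $Z$. Therefore $a+1/k\le1$. Letting $q\uparrow1/(a-r_{L-1})$ in \eqref{eq:cost}, we obtain
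\[
\liminf\frac{\cC}{e_0\ell_{L-1}}\ge\frac k{a-r_{L-1}}\ge\frac1{(a-r_{L-1})(1-a)}\ge C_L(r).
\]
For an asymptotically optimal family these are equalities for every limit law. This forces $a=a_L$, $k=1/(1-a_L)$ and $Y=a_L$.
\end{proof}

\subsection{Analytical example}

Consider the model of \cite{AD}, with exponential $A$ and $B$ and two rates $\mu_0<\mu_1$. Here $\alpha=1$ and $e_0=\kappa/2$. Under continuous inspection the least excess power at mean sojourn time $d$ is asymptotic to $2\kappa\log d/d^2$. It is attained by suitable choices with
\[
\text{threshold}\sim\frac d2,\qquad 1-\mu_0\sim\frac{2\log d}d,\qquad\mu_1-1\sim\frac2d .
\]
The sojourn time is then asymptotically distributed as $d(1+Z)/2$. No rule with two rates does better to first order, even one that uses hysteresis, timers or the service requirements.

The numerical experiments in \cite{AD} suggest that inspecting about once per arrival is as good as inspecting continuously. In our regime far less is needed. Let $\gamma=g(\log d/d)^2$, so that $r=g^{-1/2}$.
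\begin{itemize}
\item If $g\ge4$, nothing is lost to first order.
\item If $1<g<4$, the excess power grows by the factor $g/(4(\sqrt g-1))$.
\item If $g<1$, it grows by a power of $d$, however many rates are used.
\end{itemize}

\section{Conclusions}

Near the minimal power, the cost of a sojourn time distribution is its Fisher information, and the input matters only through $\sigma^2$. Queue length thresholds with rare inspections attain this cost. Limits on the inspection rate and on the number of service rates have the explicit prices given in Theorems \ref{thm:main} and \ref{thm:L}.

The results are first-order asymptotics. For $L\ge3$ the iterated logarithm dominates the bounded terms only when $d$ is very large. We have not treated the boundary case $r=1$ of the design problems, heavy-tailed input, or other orders of service. The corresponding question for end-to-end sojourn times in a network is a natural next step.

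\appendix
\section{Technical proofs}\label{sec:app}

Throughout, $m=(\log d)^2$. Then $\av{R\ge m}=\E(A-m)^+$ is negligible.

\begin{proof}[Proof of Lemma \ref{lem:bal}]
Let $\varphi(x)=\int_0^xh$ and
\[
\Phi=d^2\varphi(x)-\alpha h'(x)(R\wedge m).
\]
Stability gives $\E|\Phi(t)|=o(t)$. Between arrivals,
\[
\Phi'=\beta h(x)+\alpha h'(x)1\{R<m\}-\alpha d^{-2}\beta h''(x)(R\wedge m).
\]
Since $\av{|\beta|}\le2d$, the last term has average $O(\|h\|m/d)$. Just before $T_i$ we have $R=0$ and $x=x_i:=W(T_i-)/d$. With $\xi=B_i-A_i$, the jump of $\Phi$ at $T_i$ is
\[
d^2\big[\varphi(x_i+\xi/d)-\varphi(x_i)\big]-\alpha h'(x_i+\xi/d)(A_i\wedge m).
\]
We have $\E\xi=0$ and $\E\xi^2=2\alpha$. By Taylor's formula the conditional mean of the jump is
\[
\alpha h'(x_i)\big(1-\E(A\wedge m)\big)+O(\|h\|/d)=O(\|h\|/d).
\]
Rate conservation gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:snap}]
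The process $g(x)(R\wedge m)$ has derivative $-g(x)1\{R<m\}+O(|\beta|m/d^2)$. Its jump at $T_i$ has conditional mean $g(W(T_i-)/d)+O(1/d)$. Since $W(T_i)=W(T_i-)+B_i$, rate conservation gives
\[
\av{g(x)}=\av{g(W(T_i)/d)}_a+O(m/d).
\]

We may assume $z>0$. Service is in order of arrival, so $S_i$ is the first $u$ with $\int_{T_i}^{T_i+u}v=W(T_i)$. Considering the cases $S_i\le zd$ and $S_i>zd$ separately, we get
\[
\big|S_i\wedge zd-W(T_i)\wedge zd\big|\le\int_{T_i}^{T_i+zd}|1-v| .
\]
This holds on every path, however the rate reacts to later arrivals. For $T_i\in[j,j+1)$ it follows that
\[
|g(S_i/d)-g(W(T_i)/d)|\le C\Delta_j,\qquad
\Delta_j=1\wedge\frac1d\int_j^{j+1+zd}|1-v| .
\]
The number $n_j$ of arrivals in $[j,j+1)$ satisfies $\E n_j^2\le C$. Hence $\E n_j\Delta_j\le C(\E\Delta_j)^{1/2}$. By \eqref{eq:flux}, $\av{|1-v|}\le u+C\eps/u$ for $0<u\le1$, so $\av{|1-v|}\le C\sqrt\eps$ for every ultrafilter. Averaging over $j$ and using Jensen's inequality, we obtain
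\[
\av{|g(S_i/d)-g(W(T_i)/d)|}_a\le C\eps^{1/4}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thr}]
For large $d$ we have $\frac12\le\mu\le2$, and $\Gamma\ge c(\log d)^2$ because $r<\infty$. Also $\beta-\hb=d\mu1\{W=0\}$.

\emph{Queue length and workload.} Let $\rho=d^{-1/3}$ and
\[
G=\{R\le\rho d,\ |W/d-y|\le2\rho(1+y)\}.
\]
Let $\Sigma_n$ be the total requirement of the last $n$ customers to arrive by time $t$, when there are that many. The requirements are independent of the arrival times. So by Chernoff's bound, $|\Sigma_n-n|>\rho(d+n)$ has probability at most $2e^{-c\rho^2(d+n)}$, and the sum of these bounds over $n$ is negligible. When $N\ge1$ we have $\Sigma_{N-1}\le W\le\Sigma_N$. Hence $G^c$ has negligible probability, uniformly in $t$. On $G$ we have $|x-y|\le3\rho(1+y)$, and so
\begin{equation}\label{eq:xy}
\av{|h(x)-h(y)|}=O(\rho)\qquad\text{for Lipschitz $h$ of compact support.}
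\end{equation}

\emph{A test function that absorbs the inspection delay.} Let either $\theta=-k/2$, or $\theta$ be as in (d). In the latter case \eqref{eq:H} forces $\theta\le C\log d$ and $z\le K$. For $u\in[-K,K\log d]$ put
\[
w(u)=\frac{\Gamma}{\Gamma+\theta u-\alpha_\theta\theta^2}.
\]
In both cases $c\le w\le C$ for large $d$. Let $\Phi=Mw(\hb)$. Its jumps at arrivals have mean zero, and an inspection replaces $\hb$ by $b(y)$. By \eqref{eq:M}, $\E\Phi(t)=\E\Phi(0)+d^{-2}\int_0^t\E\Psi$, where
\begin{align}
\Psi&=M\big[w(\hb)(\alpha_\theta\theta^2-\theta\beta)+\Gamma\big(w(b(y))-w(\hb)\big)\big]\nonumber\\
&=-\theta M\big[w(b(y))\big(b(y)-\alpha_\theta\theta\big)+w(\hb)(\beta-\hb)\big].\label{eq:Psi}
\end{align}
All terms are integrable, since the number of arrivals in a bounded interval has all exponential moments.

\emph{Stability and (a).} Take $\theta=-k/2$, so that $M=\exp(kW/(2d)-|\eta|R)$. Then $M\le1$ when $W=0$, and \eqref{eq:H} and \eqref{eq:Psi} give
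\begin{equation}\label{eq:lyap}
\Psi\le-cM+CM\big(1+b(y)^+\big)1\{y\le K\}+C(\beta-\hb).
\end{equation}
When $y\le K$, the workload is at most the total requirement of the last $\lfloor Kd\rfloor$ arrivals. Therefore $\E[M^2;y\le K]\le(\E e^{kB/d})^{Kd}\le C$ at all times. For fixed $d$, \eqref{eq:lyap} and Gronwall's inequality now show that $\E\Phi(t)$ is bounded. So $\E W(t)$ is bounded, and the policy is stable.

For any bounded function $\varphi$, rate conservation applied to $\varphi(\hb)$ gives $\av{\varphi(\hb)}=\av{\varphi(b(y))}$. Hence $\av{b(y)}+\av{\beta-\hb}=\av\beta=0$. This proves the first claim of (a), and also
\[
\av{b(y)^+}\le K,\qquad\av{\beta-\hb}\le K .
\]
The second claim of (a) follows from $D(\beta)\le D(\hb)+D(d)1\{W=0\}$ and \eqref{eq:D}. Since $\av{W=0}\le2K/d$, we get $\cC=O(d)$, so $\eps\to0$.

\emph{Proof of (b).} Keep $\theta=-k/2$. On $G\cap\{y\le K\}$ we have $M\le C$. By the Cauchy--Schwarz inequality, $G^c\cap\{y\le K\}$ contributes negligibly to the middle term of \eqref{eq:lyap}. As $\av\Psi=0$, we obtain $\av M\le C$. This gives $\av{(W/d)^2}\le C$ and $\av{x^2}\le C$. So limit laws have mass $1$, and by \eqref{eq:xy} they are also limit laws of $y$.

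For a time $A_i\wedge1$ after $T_i$ we have $W(t)\ge W(T_i)-2$, and $A_i$ is independent of $(T_i,W(T_i))$. Hence $\av{W(T_i)^2}_a\le Cd^2$. Since $S_i\le2W(T_i)$, also $\av{(S_i/d)^2}_a\le C$. The convergence of the means follows from Lemma \ref{lem:snap} with $g=\min(x^+,n)$, on letting $n\to\infty$.

\emph{Proof of (c).} Apply rate conservation to $d^2\hb h(x)/\Gamma$. Its derivative is $\hb\beta h'(x)/\Gamma$, and its jumps at arrivals have conditional mean $O(|\hb|/\Gamma)$. Inspections contribute $\av{(b(y)-\hb)h(x)}$. Since $\av{|\beta|}=2\av{\beta^-}\le2K$, we get
\[
\av{(b(y)-\hb)h(x)}=O(\log d/\Gamma)\to0 .
\]
When the server is idle, $x\le0$ and $h(x)=0$. So $\hb h(x)=\beta h(x)$ at all times. Lemma \ref{lem:bal} and \eqref{eq:xy} complete the proof of (c), because $\rho\log d\to0$.

\emph{Proof of (d).} Now $\theta\ge1$ and $M\le e^{\eta R}$, so $\E\Phi(t)$ is bounded and $\av\Psi=0$. For $y\le z$ we have $b(y)-\alpha_\theta\theta\ge c\,b(y)$. For $y>z$ we have $b(y)-\alpha_\theta\theta\ge-C\theta$. Thus \eqref{eq:Psi} gives
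\[
\av{Mb(y);y\le z}+d\av{M;W=0}\le C\theta\av{M;y>z}.
\]
When $W=0$ we have $M\ge1$. Since $\theta\rho\to0$, on $G$ we have $M\le2e^{-\theta z}$ for $y>z$, and $M\ge e^{-\theta z'}/2$ for $y\le z'$. The averages $\av{M;G^c}$ and $\av{|b(y)|;G^c}$ are negligible, whereas $e^{-\theta z}\ge d^{-C}$. Both bounds in (d) follow.
\end{proof}

\end{document}
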